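\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
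\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\D}{\Delta}
\newcommand{\red}{\mathrm{red}}

\title{Discreteness of relative volumes and boundedness of singularities in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove relative versions of the boundedness theorems for varieties of general type. They concern fibrations $f\colon (X,\D)\to T$ of relative dimension $n$ over a curve, with $(X,\D)$ $\epsilon$-lc. Neither the volume of the fibres nor the genus of $T$ is assumed to be bounded. We show that:
\begin{enumerate}
\item the volumes of $K_{X/T}+\D$ satisfy the descending chain condition when the coefficients do, and form a discrete set when the coefficients lie in a finite set;
\item when the volume is positive, an upper bound for it bounds the Cartier index of every $\Q$-Cartier Weil divisor on the relative log canonical model;
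\item for a finite set of coefficients, such a bound leaves finitely many possibilities for the whole sequence of degrees of the Hodge bundles.
\end{enumerate}
In particular, the Chow--Mumford degrees of stable families of $n$-dimensional canonical models form a discrete set. These fibrations do not lie in a family of finite type. The proof uses instead the integrality of the degrees of ample vector bundles on $T$.
\end{abstract}

\maketitle

\section{Introduction}
\begin{center}
\emph{All varieties are defined over $\C$.}
\end{center}

\subsection{Motivation}
The volumes of smooth projective varieties of general type of a given dimension form a discrete set \cite{HM06,Tak06,Tsu07}. For pairs they satisfy the descending chain condition (DCC), and log canonical models of bounded volume form a bounded family once they are $\epsilon$-lc \cite{HMX14}.

For a fibration $f\colon (X,\D)\to T$ over a curve, the corresponding invariant is the \emph{relative volume} $\vol(K_{X/T}+\D)$. If $f$ is a stable family, this is the degree of the Chow--Mumford line bundle. Two general results about it are known.

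Codogni, Patakfalvi and Tasin \cite{CPT25} bounded it away from zero for stable families of maximal variation with klt general fibre. Their bound depends only on the dimension and the coefficients. Han, Jiao, Li and Liu \cite{HJLL24} proved that it lies in a discrete set once the volume of the fibres is fixed, over a base of any dimension. They also asked whether the DCC holds for relative volumes. This leaves two questions.
\begin{enumerate}
\item Are relative volumes discrete, or at least a DCC set, when the fibres are allowed to grow?
\item What does an upper bound for the relative volume control?
\end{enumerate}

The proofs in \cite{HMX14} and \cite{HJLL24} place the varieties, or the fibres, in a family of finite type. So does the work \cite{CLSS26}, which bounds stable families birationally in terms of an adjoint volume involving $K_X$. No such family exists here.

\begin{example}\label{ex:unbounded}
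Let $C$ be an elliptic curve and let $\Theta=C\times 0+0\times C$. Let $S\to C\times C$ be a double cover branched along a general member of $|2\Theta|$. For coprime $\alpha,\beta$, the map $(x,y)\mapsto \alpha x+\beta y$ induces a fibration $S\to C$ with fibres of genus $\alpha^2+\beta^2+1$ and $K_{S/C}^2=4$. Pull it back along a double cover $T\to C$ with many general branch points. The resulting fibration $X\to T$ has $K_{X/T}^2=8$, while the genus of the fibres, the genus of $T$ and $K_X^2$ are arbitrarily large. Products with a fixed variety give examples in every dimension.
\end{example}

We answer both questions for $\epsilon$-lc pairs.

\subsection{Volumes of fibrations}
Let $\Lambda\subset[0,1]\cap\Q$ and $0<\epsilon\le 1$. We write $\cP(n,\Lambda,\epsilon)$ for the class of fibrations $f\colon(X,\D)\to T$ of relative dimension $n\ge1$ over a smooth projective curve, where $(X,\D)$ is a projective $\epsilon$-lc pair with coefficients in $\Lambda$.

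\begin{theorem}[= Theorem \ref{thm:dcc}]\label{intro:dcc}
If $\Lambda$ is a DCC set, then so is
\[
\{\vol(K_{X/T}+\D)\ :\ f\in\cP(n,\Lambda,\epsilon)\}.
\]
If $\Lambda$ is finite, this set has only finitely many elements below any given bound.
\end{theorem}

The case $\D=0$, $\epsilon=1$ is the relative form of the theorem of Hacon--McKernan, Takayama and Tsuji: \emph{the numbers $\vol(K_{X/T})$, for all smooth projective varieties of dimension $n+1$ fibred over a curve, form a discrete set.} For stable families the hypothesis only concerns the general fibre.

\begin{corollary}[= Corollary \ref{cor:stable}]
Consider the stable families over curves whose general fibre is an $n$-dimensional $\epsilon$-lc pair with coefficients in a DCC set $\Lambda$. Their Chow--Mumford degrees form a DCC set, which is discrete if $\Lambda$ is finite.
\end{corollary}

Discreteness fails if $\epsilon$-lc is weakened to klt. To see this, multiply a fibration from Example \ref{ex:unbounded} by klt surfaces whose canonical volumes accumulate \cite{Bla95}.

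\subsection{Singularities of families of bounded degree}
Theorem \ref{intro:dcc} rests on the following answer to the second question. The relative volume does not bound the fibres, but it does bound their singularities.

\begin{theorem}[see Theorem \ref{thm:index}]\label{intro:index}
Let $\Lambda$ be a DCC set and let $v>0$. There is an integer $r=r(n,\Lambda,\epsilon,v)$ with the following property. Let $f\in\cP(n,\Lambda,\epsilon)$, and assume that $K_{X/T}+\D$ is $f$-ample and
\[
0<(K_{X/T}+\D)^{n+1}\le v .
\]
Then $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $X$.
\end{theorem}

The volume has to be positive, as trivial families show. The theorem also makes the Hodge bundles of \cite{CPT25} numerically bounded, although their ranks are not.

\begin{corollary}[= Corollary \ref{cor:hodge}]
In Theorem \ref{intro:index}, let $\Lambda\subset\frac1p\Z$ with $p\ge2$. Then a bounded multiple of $K_{X/T}+\D$ is Cartier and $f$-generated. There are only finitely many possibilities for the sequence
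\[
\big(\deg f_*\cO_X(q(K_{X/T}+\D))\big)_{q=p,2p,3p,\dots}.
\]
\end{corollary}

\subsubsection{Methods of proof}
As in \cite{CPT25}, we start from an ample Hodge bundle $\cE$ on $T$ that maps the fibres birationally. Let $Z$ be the normalized image of $X$ in $\PP(\cE)$, with tautological class $A$. Then $A^{n+1}$ is bounded, but we do not know that any bounded multiple of $A$ has a section.

Two facts take the place of sections. First, every nonzero quotient of an ample bundle on a curve has degree at least one. It follows that $A$ has Seshadri constant at least one at every point (compare \cite{Hac00}). Second, for the same reason, a chain of ample subsheaves of a bundle of bounded degree has bounded length. So the multiplier ideals that we meet jump only a bounded number of times.

The core of the paper is Theorem \ref{thm:main}. It compares the log discrepancy of any divisor with the order of vanishing of the Wronskians of $\cE$ along it. We argue by descending induction on the dimension of the centre of the divisor. The bound on jumps shows that the comparison can only fail for divisors that are comparable with the maximal ideal of their centre. Such divisors see only a bounded jet of $Z$, and jets do lie in a family of finite type. The comparison bounds local volumes from below, and a theorem of Xu and Zhuang \cite{XZ21} then bounds the Cartier index.

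Several ingredients adapt known ideas. Our slope inequality is proved by Xiao's method \cite{Xia87}, as are those of \cite{CTV23}. The use of B\'ezout's theorem and of jumping numbers to bound exponents follows \cite{EL99} and \cite{ELSV04}. Local volumes were bounded through alpha invariants, in order to control Cartier indices, by Han, Qi and Zhuang \cite{HQZ25}.

\subsection{Foliations and open questions}
Hacon--Langer \cite{HL21} and Cascini \cite{Cas21} asked whether the volumes of canonical foliations satisfy the DCC. For algebraically integrable foliations this is known when the volume of the leaves is fixed \cite{HJLL24}. In corank one, we can replace that hypothesis with a bound on the order of the stable reduction.

\begin{corollary}[= Corollary \ref{cor:fol}]
Fix $n$ and $M$. Consider the fibrations $X\to T$, with $X$ smooth and general fibre of general type and dimension $n$, which acquire stable reduction near each point of $T$ after the base change $t=s^M$. The volumes of the induced foliations form a discrete set.
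\end{corollary}

We have not been able to remove the dependence on $M$. In particular, we do not settle Pereira's question, recalled in \cite{CPT25}, on a uniform lower bound for the volumes of foliations. It is open even for fibred surfaces \cite{GHL26}. Our method also leaves the following question open.

\begin{question}
Does the DCC in Theorem \ref{intro:dcc} hold for all log canonical pairs? Does it hold over bases of higher dimension?
\end{question}

\section{Notation and preliminary results}

\textbf{Pairs.} We follow \cite{KM98}, and \cite{Kol23} for stable families. A pair $(X,\D)$ is a normal variety with an effective $\Q$-divisor such that $K_X+\D$ is $\Q$-Cartier. We write $a(E;X,\D)$ for the \emph{log} discrepancy of a prime divisor $E$ over $X$. The pair is $\epsilon$-lc if $a(E;X,\D)\ge\epsilon$ for all $E$, including the divisors on $X$.

\medskip
\textbf{Fibrations.} A fibration is a surjective morphism with connected fibres from a normal projective variety to a smooth projective curve $T$. Its relative dimension is $n\ge 1$, and we put $N=n+1$. The letter $F$ denotes a general fibre.

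\medskip
\textbf{Birational models.} We identify a $\Q$-Cartier divisor with its pull-backs to higher models. We often use the negativity lemma \cite[Lemma 3.39]{KM98} in this form: if $D$ is nef over the target of a projective birational morphism and its push-forward is $\le 0$, then $D\le0$.

\subsection{Positivity of direct images}

\begin{theorem}[Semipositivity]\label{thm:semipos}
Let $f\colon(X,\D)\to T$ be a fibration with $(X,\D)$ klt, and put $L=K_{X/T}+\D$.
\begin{enumerate}
\item If $L$ is $f$-nef and $f$-big, then $L$ is nef \cite[Theorem 1.11]{Fuj18}.
\item If $M$ is Cartier and $M-L$ is ample, then $f_*\cO_X(M)$ is nef \cite[Proposition 6.4]{CP21}.
\end{enumerate}
\end{theorem}

If $L$ is only $f$-big, the relative log canonical model exists by \cite{BCHM10}, and (1) applies to it. Hence $L$ is pseudoeffective, and $\vol(L)$ is the top self-intersection number of $L$ on that model.

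\begin{lemma}[Ampleness of adjoint bundles]\label{lem:adjoint}
Let $g\colon V\to T$ be a fibration with $V$ smooth. Let $D$ be a nef and big $\Q$-divisor whose fractional part has snc support. Then $g_*\cO_V(K_{V/T}+\lceil D\rceil)$ is ample or zero.
\end{lemma}

\begin{proof}
By Kodaira's lemma, $\lceil D\rceil\sim_\Q \Theta+H$ with $(V,\Theta)$ klt and $H$ ample. Choose $d$ such that $H-\frac1dF$ is ample. Let $\tau\colon T'\to T$ be a cover of degree $d$ branched at general points. The base change of $(V,\Theta)$ is klt, and the pull-back of $H$ minus a fibre is ample. By flat base change and Theorem \ref{thm:semipos}(2), the bundle $\tau^*g_*\cO_V(K_{V/T}+\lceil D\rceil)$ is nef after twisting by a line bundle of degree $-1$.
\end{proof}

Let $(X,\D)$ be klt with $L=K_{X/T}+\D$ nef and big. On a log resolution $V$, write $L=K_{V/T}+\D_V$. The coefficients of $\D_V$ are less than one, so for every integer $q\geq 2$
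\begin{equation}\label{eq:round}
K_{V/T}+\lceil (q-1)L\rceil=\lceil qL-\D_V\rceil\ \ge\ \lfloor qL\rfloor .
\end{equation}
If $q\D$ is integral, the sheaf of this divisor pushes forward to $\cO_X(qL)$. So $f_*\cO_X(qL)$ is ample or zero, as in \cite{CPT25}. In particular, $L$ is ample if it is also $f$-ample.

\subsection{Boundedness results}

\begin{theorem}[{\cite[Theorem 1.3]{HMX14}, \cite[Theorem 8.1]{BZ16}}]\label{thm:HMX}
Given $n$ and a DCC set $\Lambda$, there are an integer $q\ge2$ and a rational number $0<e<1$ with the following property. If $(F,\D_F)$ is a projective lc pair of dimension $n$ with coefficients in $\Lambda$ and $K_F+\D_F$ is big, then $|\lfloor q(K_F+\D_F)\rfloor|$ is birational and $K_F+e\D_F$ is big.
\end{theorem}

Let $x$ be a closed point of a klt pair $(X,\D)$ of dimension $N$. For a prime divisor $E$ with centre $x$, put
\[
\vol(\ord_E)=\lim_{m\to\infty}\frac{N!}{m^N}\dim\cO_{X,x}/\{\varphi:\ord_E\varphi\ge m\}.
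\]
The \emph{local volume} $\widehat{\vol}(x)$ is the infimum of $a(E;X,\D)^N\vol(\ord_E)$ over all such $E$. Divisorial valuations suffice here by \cite[Theorem 1.3]{LX20}.

\begin{theorem}[{\cite[Corollary 1.4]{XZ21}}]\label{thm:XZ}
The local fundamental group of the smooth locus of $X$ at $x$ has order at most $N^N/\widehat{\vol}(x)$. Hence the same number bounds the Cartier index at $x$ of every $\Q$-Cartier Weil divisor.
\end{theorem}

\begin{theorem}[{\cite{Kol93}, \cite[Theorem 2.2.4]{Fuj09}}]\label{thm:bpf}
Let $(Y,B)$ be a klt pair of dimension $N$ and let $\pi\colon Y\to U$ be projective. Let $M$ be a Cartier divisor such that $M$ and $M-(K_Y+B)$ are $\pi$-ample. Then $mM$ is $\pi$-generated for some $m>0$ depending only on $N$.
\end{theorem}

\begin{lemma}[Resolution of jets]\label{lem:jets}
Given $N$ and $K$, there is a number $M$ with the following property. Let $(S,\fm)$ be the local ring of a smooth variety of dimension $N$ at a non-generic point, not necessarily closed, and let $\fa\supset\fm^K$ be an ideal. Then there is a projective birational morphism $S'\to\Spec S$ with $S'$ regular such that:
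\begin{enumerate}
\item it is an isomorphism outside the closed point;
\item $\fa\cO_{S'}$ and $\fm\cO_{S'}$ are invertible;
\item the divisor of $\fm\cO_{S'}$ has snc support and coefficients at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The completion of $S$ is $\kappa[[x_1,\dots,x_d]]$ with $d\le N$. The ideals of this ring that contain $\fm^K$ are the $\kappa$-points of a scheme of finite type over $\Q$. Apply Hironaka's principalization at a generic point of that scheme, spread it out, and use Noetherian induction. This gives finitely many families of resolutions, and hence the bound $M$. Each resolution is the blow-up of an ideal containing a power of $\fm$, so it descends from the completion to $S$.
\end{proof}

\section{Polarizations coming from ample bundles}

\begin{definition}
A \emph{polarized fibration} $(Z,A)$ is a fibration $h\colon Z\to T$ together with a Cartier divisor $A$, an ample vector bundle $\cE$ on $T$, and a surjection $h^*\cE\to\cO_Z(A)$ such that $Z\to\PP(\cE)$ is finite.
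\end{definition}

Thus $A$ is ample and $h$-generated. We fix a polarized fibration until the end of Section \ref{s:main}. We denote by $V$ a smooth projective model dominating $Z$, which we replace by higher models when needed. We write $g\colon V\to T$ for its structure map, and $\pi$ for the morphism to $Z$ from any model.

\begin{lemma}[Seshadri constants]\label{lem:sesh}
Let $z\in Z$ be a closed point and let $\Xi$ be the exceptional divisor of its blow-up. Then $A-\Xi$ is nef. Hence $\mult_zC\le A^d\cdot C$ for every effective $d$-dimensional cycle $C$ on $Z$.
\end{lemma}

\begin{proof}
Let $\cE'$ be the kernel of $\cE\to\cO_Z(A)|_z$. It has colength one in $\cE$. Every quotient bundle of $\cE'$ has colength at most one in a quotient bundle of $\cE$, and so has nonnegative degree. Therefore $\cE'$ is nef.

The image of $h^*\cE'\to\cO_Z(A)$ is $\mathfrak n\otimes\cO_Z(A)$, where $\mathfrak n\subset\fm_z$ is an ideal with finite cosupport. On the normalization of a curve $C$, this image is a line bundle and a quotient of a nef bundle. So $A\cdot C\ge\mult_zC$. Since $-\Xi$ is relatively ample, $A-\Xi$ is nef. The last assertion follows by intersecting $(A-\Xi)^d$ with the strict transform of the cycle.
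\end{proof}

\begin{lemma}[A slope inequality]\label{lem:slope}
Let $D$ be a divisor on $V$ and let $\cV\subset g_*\cO_V(D)$ be a nef subsheaf. Then $\deg\cV\le\vol(D+A)$.
\end{lemma}

\begin{proof}
Let $\cV_1\subset\dots\subset\cV_l=\cV$ be the Harder--Narasimhan filtration, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_l\ge0$. We may assume that the image of $g^*\cV_i$ in $\cO_V(D)$ is a line bundle $\cO_V(M_i)$. Put $M_{l+1}=M_l$ and $\mu_{l+1}=0$. The divisors $H_i=M_i+A-\mu_iF$ are nef, and $M_{i+1}-M_i$ is effective. Hence
\[
H_{i+1}^N-H_i^N\ge(H_{i+1}-H_i)\cdot H_i^n\ge(\mu_i-\mu_{i+1})\,(M_i+A)^n\cdot F .
\]
The bundle $\cV_i$ maps $F$ onto a nondegenerate subvariety of $\PP^{r_i-1}$. If this has dimension $j$, its degree is at least $r_i-j$. Since $A|_F$ is nef, big and Cartier, we have $M_i^s\cdot A^{n-s}\cdot F\ge1$ for $0\le s<j$, and $M_i^j\cdot A^{n-j}\cdot F\ge r_i-j$. So $(M_i+A)^n\cdot F\ge r_i$. Summing over $i$,
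\[
\vol(D+A)\ge H_{l+1}^N\ge\sum_i r_i(\mu_i-\mu_{i+1})=\deg\cV.\qedhere
\]
\end{proof}

\begin{lemma}[Bound on the number of jumps]\label{lem:jumps}
Let $D$ and $G\ge0$ be $\Q$-divisors on $V$ such that $D$ and $D-G$ are nef. Assume that $G$ and the fractional part of $D$ are supported on an snc divisor. For an integer $k\ge N$ and rational $t\in[0,1]$, put
\[
\cF_t=\pi_*\cO_V\big(K_{V/T}+kA+\lceil D-tG\rceil\big).
\]
Then $\cF_t$ is $h$-generated and $h_*\cF_t$ is ample. There are at most $\deg h_*\cF_0$ distinct sheaves among the $\cF_t$.
\end{lemma}

\begin{proof}
Kawamata--Viehweg vanishing for $\pi$ and for $g$ gives $R^ih_*\cF_t(-iA)=0$ for $1\le i\le n$. So $\cF_t$ is $h$-generated, by relative Castelnuovo--Mumford regularity \cite[Example 1.8.24]{Laz04}. The bundle $h_*\cF_t$ is then nonzero, and it is ample by Lemma \ref{lem:adjoint}.

The sheaves $\cF_t$ decrease with $t$. As they are $h$-generated, distinct sheaves have distinct direct images. A proper subsheaf of an ample bundle has smaller degree, because the quotient has positive degree. The degrees are positive integers, and the claim follows.
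\end{proof}

\section{Wronskians and general projections}

Let $t$ be a local coordinate on $T$ and let $s_0,\dots,s_n$ be local sections of $\cE$. The expression
\[
s_0^{N}\;dt\wedge d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)\otimes(dt)^{-1}
\]
is a regular section of $K_{V/T}+NA$. It is alternating and $\cO_T$-linear in the $s_i$, and it does not depend on $t$. So it defines a map $g^*\bigwedge^N\cE\to\cO_V(K_{V/T}+NA)$, which is nonzero because $Z\to\PP(\cE)$ is finite. On a high enough model its image is $\cO_V(K_{V/T}+NA-R)$ for an effective divisor $R$. Put
\[
W=K_{V/T}-R,\qquad b(E)=1+\operatorname{coeff}_ER\quad\text{for a prime divisor }E\subset V.
\]
The divisor $W$ pulls back to its counterpart on every higher model, so $b(E)$ depends only on the valuation $\ord_E$. Since $\bigwedge^N\cE$ is nef,
\begin{equation}\label{eq:Wnef}
W+NA\ \text{ is nef.}
\end{equation}

\begin{lemma}[General projections]\label{lem:proj}
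Let $z\in Z$ be a closed point, $D_0$ an effective $\Q$-divisor on $Z$, and $E$ a prime divisor over $Z$ whose centre contains $z$. There is a finite morphism $\phi\colon Z\to\PP^N$ with the following properties.
\begin{enumerate}
\item The local degree of $\phi$ at $z$ is at most $A^N$. At the other points of the fibre through $z$, the map $\phi$ is \'etale.
\item $\mult_{\phi(z)}\phi_*D_0\le D_0\cdot A^n$.
\item $\mult_{\phi(z)}\phi_*\Ram(\phi)\le(K_{Z/T}+NA)\cdot A^n$, where $\Ram(\phi)$ is the ramification divisor.
\item $\ord_E\phi^*\Sigma\le b(E)\mult_{\phi(z)}\Sigma$ for every effective $\Q$-divisor $\Sigma$ on $\PP^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $Z$ in a projective space. Let $l_0$ be a general linear form, let $l_1,\dots,l_N$ be general linear forms vanishing at $z$, and put $\phi=[l_0:\dots:l_N]$ and $x_i=l_i/l_0$.

By Bertini's theorem, $\phi$ is \'etale at the other points of the fibre through $z$, and these points avoid $D_0$. The $x_i$ generate a reduction of $\fm_z$. So the local degree at $z$ is $\mult_zZ$, and $\mult_{\phi(z)}\phi_*C=\mult_zC$ for $C=D_0$ and for $C=\Ram(\phi)$. Now (1) and (2) follow from Lemma \ref{lem:sesh}.

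Put $\theta=dx_1\wedge\dots\wedge dx_N$. As the $l_i$ vary, these forms generate the image of $\Omega^N_{Z,z}$ in the rational forms. This module contains $dt\wedge d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)$ whenever $s_0(z)\ne0$. So a general $\phi$ satisfies
\begin{equation}\label{eq:theta}
1+\ord_{E'}\theta\le b(E')
\end{equation}
for any finite set of divisors $E'$, fixed in advance, whose centres contain $z$. We take $V$ dominating the blow-up of $z$, and we require \eqref{eq:theta} for $E$ and for all prime divisors of $V$ contracted to $z$.

For (4), we may assume that $\Sigma$ passes through $\phi(z)$. The pair $(\PP^N,\Sigma/\mult_{\phi(z)}\Sigma)$ is lc near $\phi(z)$. By the ramification formula, $\ord_E\phi^*\Sigma\le(1+\ord_E\theta)\mult_{\phi(z)}\Sigma$.

For (3), let $\Xi$ be as in Lemma \ref{lem:sesh}, and put $\langle D\rangle=-D\cdot(-\Xi)^n$ for a divisor $D$ on $V$. This number depends only on the class of $D$ near $\pi^{-1}(z)$. For a prime divisor $D$, it is $\le0$ if $D$ is contracted to $z$, and it equals $\mult_z\pi_*D$ otherwise.

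Let $\Theta_z$ and $R_z$ be the parts of $\ddiv_V\theta$ and of $R$ that are contracted to $z$. By \eqref{eq:theta} we have $\Theta_z\le R_z$. Therefore
\[
\mult_z\Ram(\phi)=\langle K_V-\Theta_z\rangle\le\langle K_V-R_z\rangle=\langle D\rangle,\qquad\text{where } D=K_{V/T}+NA-R_z .
\]
The divisor $D=(W+NA)+(R-R_z)$ is the sum of a nef and an effective divisor. By Lemma \ref{lem:sesh},
\[
0\le D\cdot(A-\Xi)^n=D\cdot A^n-\langle D\rangle=(K_{Z/T}+NA)\cdot A^n-\langle D\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:order}
If $D$ is an effective nef $\Q$-divisor on $V$, then $\ord_ED\le b(E)\,(D\cdot A^n)$ for every $E$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:proj} with $D_0=\pi_*D$, and put $\Sigma=\phi_*D_0$. Then $\phi^*\Sigma\ge D_0$ on $Z$. By the negativity lemma, $\phi^*\Sigma\ge D$ on $V$. Conclude by (2) and (4).
\end{proof}

\begin{lemma}[From Wronskians to the Cartier index]\label{lem:index}
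Let $(X,\D)$ be a projective klt pair birational to $Z$, and let $L$ be a nef and big $\Q$-Cartier divisor on $X$. Let $x\in X$ be a closed point such that $b(E)\le C\,a(E;X,\D)$ for all $E$ with centre $x$. Then every $\Q$-Cartier Weil divisor has index at most $(NC\,L\cdot A^n)^N/L^N$ at $x$.
\end{lemma}

\begin{proof}
Let $E$ have centre $x$ and let $mL$ be Cartier. By Lemma \ref{lem:order}, a nonzero section of $mL$ vanishes along $E$ to order at most $\lambda m$, where $\lambda=b(E)(L\cdot A^n)$. So $H^0(X,mL)$ injects into $\cO_{X,x}/\{\ord_E>\lambda m\}$, which gives $\vol(\ord_E)\ge L^N/\lambda^N$. Hence $\widehat{\vol}(x)\ge L^N/(C\,L\cdot A^n)^N$, and Theorem \ref{thm:XZ} applies.
\end{proof}

\section{The main estimate}\label{s:main}

\begin{theorem}[Log discrepancies dominate Wronskians]\label{thm:main}
Let $(Z,A)$ be a polarized fibration and let $\pi\colon Y\to Z$ be a projective birational morphism. Let $(Y,B)$ be a $\frac1p$-lc pair such that $pB$ is integral and $K_Y+B$ is $\pi$-ample. Put
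\[
k=2N+2,\qquad H=K_{Y/T}+B+kA,
\]
and assume $H^N\le u$. Then there is a constant $C=C(n,p,u)$ such that $b(E)\le C\,a(E;Y,B)$ for every prime divisor $E$ over $Z$.
\end{theorem}

In this section, a number is \emph{bounded} if it has an upper bound in terms of $n$, $p$, $u$ and any constant named in the statement being proved. We abbreviate $a(E)=a(E;Y,B)$.

A $(K_Y+B)$-negative extremal ray over $T$ is spanned by a curve on which $K_Y+B$ has degree at least $-2N$. This curve is not contracted by $\pi$, so $K_Y+B+2NA$ is nef over $T$. Add to $B$ a general effective $\Q$-divisor $\Q$-linearly equivalent to $(2N+1)A$. Then Theorem \ref{thm:semipos}(1) shows that $H-A$ is nef. Thus $H$ is nef and big, and
\begin{equation}\label{eq:degrees}
1\le A^N\le H\cdot A^n\le H^N\le u .
\end{equation}

Take $V$ dominating $Y$, and write $K_{Y/T}+B=K_{V/T}+B_V$. Put
\[
G=B_V+R=H-(W+kA),\qquad\text{so that}\qquad \ord_EG=b(E)-a(E).
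\]
The Wronskians are regular on the smooth locus of $Y$ and $B$ is effective, so $G\ge0$. We always take $V$ such that $B_V$ and $R$ are supported on an snc divisor.

For $C\ge2$, let $\Bad(C)\subset Z$ be the union of the centres of all divisors $E$ with $b(E)>Ca(E)$. These are the divisors of negative log discrepancy for the sub-pair $(V,B_V+\frac1{C-1}G)$. So $\Bad(C)$ is a proper closed subset of $Z$. We must show that it is empty for some bounded $C$.

For a point $w\in Z$, not necessarily closed, we say that $E$ is \emph{centred at $w$} if $w$ is the generic point of its centre on $Z$.

\subsection{Divisors comparable with the maximal ideal}

\begin{proposition}\label{prop:local}
Fix $K>0$. If $E$ is centred at $w$ and $b(E)\le K\ord_E\fm_w$, then $\ord_E\fm_w\le K'a(E)$ for a bounded $K'$.
\end{proposition}

\begin{proof}
Choose a closed point $z$ in the closure of $w$. Put $B_Z=\pi_*B$, and let $\phi$ be given by Lemma \ref{lem:proj} for $z$, $B_Z$ and $E$. Let $(S,\fm)$ be the local ring of $\PP^N$ at $\phi(w)$. We regard its elements as rational functions on $Z$. Since $\fm\subset\fm_w$, we have $\ord_E\fm\ge\ord_E\fm_w$.

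Let $\delta\in S$ be an equation of $\phi_*(\Ram(\phi)+pB_Z)$. By Lemma \ref{lem:proj}(2),(3) and \eqref{eq:degrees}, this divisor has multiplicity at most $pu$ at $\phi(z)$. By Lemma \ref{lem:proj}(4),
\[
\ord_E\delta\le pu\,b(E)<K_1\ord_E\fm,\qquad\text{where } K_1=\lfloor puK\rfloor+1 .
\]
Apply Lemma \ref{lem:jets} to $\fa=(\delta)+\fm^{K_1}$. We obtain $S'\to\Spec S$ and a reduced snc divisor $\Sigma$, the support of $\fm\cO_{S'}$, with $\ord_E\fm\le M\ord_E\Sigma$ for a bounded $M$.

At the centre of $E$ on $S'$, the invertible ideal $\fa\cO_{S'}$ is generated either by $\delta$ or by a generator of $\fm^{K_1}\cO_{S'}$. It is generated by $\delta$, because $\delta$ has smaller order along $E$. After shrinking $S'$ around this centre, the divisor of $\delta$ is therefore supported on $\Sigma$.

Let $\psi\colon Z'\to S'$ be the normalization of $S'$ in the function field of $Z$, and let $\Sigma'=(\psi^*\Sigma)_\red$. Note that $Z'$ maps to $Z$. The map $\psi$ is unramified in codimension one outside $\Sigma$. Hence $K_{Z'}+\Sigma'=\psi^*(K_{S'}+\Sigma)$, and $(Z',\Sigma')$ is lc. By Lemma \ref{lem:proj}(1), the ramification indices along $\Sigma'$ are at most $A^N\le u$. We may assume that $u$ is an integer. Then
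\[
\Theta:=\Sigma'-\frac1{pu}\psi^*\Sigma\ \ge\ \Big(1-\frac1p\Big)\Sigma' .
\]

We compare $\Theta$ with the crepant boundary of $(Y,B)$ on $Z'$. Along a component of $\Sigma'$, the crepant boundary has coefficient at most $1-\frac1p$. Every other prime divisor of $Z'$ is a divisor of $Z$ that is not a component of $B_Z$, so its coefficient is zero. Thus the crepant boundary is at most $\Theta$.

On a common resolution, $K_Y+B$ is nef over $Z$, and hence over $Z'$. The negativity lemma gives $K_Y+B\le K_{Z'}+\Theta$ there. Consequently
\[
a(E)\ge a(E;Z',\Theta)\ge\frac{\ord_E\Sigma}{pu}\ge\frac{\ord_E\fm_w}{puM}.\qedhere
\]
\end{proof}

\subsection{Divisors centred at a generic point of the bad locus}

\begin{proposition}\label{prop:loj}
Fix a rational $C\ge2$, and let $w$ be a generic point of $\Bad(C)$. There is a bounded $K$ such that every $E$ centred at $w$ satisfies
\[
b(E)\le K\big(a(E)+\ord_E\fm_w\big).
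\]
\end{proposition}

\begin{proof}
Fix $E$ and assume that it lies on $V$. Choose $\varphi\in\fm_w$ with $\ord_E\varphi=\ord_E\fm_w$. Put $U=Z\setminus\Bad(C)$.

\medskip
\emph{Step 1: a bounded multiple of $H$ is free over $U$.}
Apply Lemma \ref{lem:index} to $(Y,B)$ and $H$, at the closed points of $\pi^{-1}(U)$. By \eqref{eq:degrees}, the Weil divisor $pH$ has bounded index there. By Theorem \ref{thm:bpf}, there is a bounded multiple $m\ge2$ of $p$ such that $mH$ is Cartier and $\pi$-generated over $U$.

For rational $t\in[0,1]$ put
\[
\cF_t=\pi_*\cO_V\big(K_{V/T}+kA+\lceil(m-1)H-tG\rceil\big)=\pi_*\cO_V\big(\lceil mH-B_V-tG\rceil\big).
\]
The divisor $(m-1)H-G=(m-2)H+(W+kA)$ is nef by \eqref{eq:Wnef}, so Lemma \ref{lem:jumps} applies. As in \eqref{eq:round}, $\cF_0=\pi_*\cO_Y(mH)$. By Lemma \ref{lem:slope},
\[
\deg h_*\cF_0\le(mH+A)^N\le J,\qquad\text{where } J=\lceil(m+1)^Nu\rceil .
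\]
So there are at most $J$ distinct sheaves $\cF_t$.

A nonzero element $s$ of the stalk $\cF_{0,w}$ defines an effective $\Q$-divisor $\ddiv s\sim mH$ on $V$, over a neighbourhood of $w$. It lies in $\cF_{t,w}$ if and only if
\begin{equation}\label{eq:member}
\ord_{E'}(\ddiv s)+a(E')>t\ord_{E'}G
\end{equation}
for all prime divisors $E'\subset V$ whose image in $Z$ contains $w$.

\medskip
\emph{Step 2: there is $s\in\cF_{0,w}$ with $\ord_E(\ddiv s)\le J\ord_E\fm_w$.}
We may assume that the image of $g^*h_*\cF_0$ in $\cO_V(\lfloor mH\rfloor)$ is a line bundle $\cO_V(M)$. The fixed part $D=mH-M$ is effective. It vanishes over $U$, by Step 1 and because $\cF_0$ is $h$-generated. It is enough to show that $\ord_ED\le J\ord_E\varphi$.

Let $Y'$ be the normalization of the image of $V$ in $Z\times\PP(h_*\cF_0)$, and let $\rho\colon V\to Y'$ be the induced birational morphism. The bundle $h_*\cF_0$ is ample, so $M$ is nef and $A+M$ is the pull-back of an ample Cartier divisor on $Y'$. The degree of $\rho_*D$ with respect to this divisor is
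\[
D\cdot(A+M)^n\le mH\cdot(A+M)^n\le(mH+A)^N\le J .
\]
Every prime divisor on $Y'$ has degree at least one. So the coefficients of $\rho_*D$ are at most $J$.

Over a small neighbourhood of $w$, the function $\varphi$ is regular and vanishes on $\Bad(C)$. It therefore vanishes on every component of $\rho_*D$, and $\rho_*D\le J\ddiv\varphi$ there. The divisor $D-J\ddiv\varphi$ is $\rho$-nef, because $H$ is nef and the other terms come from $Y'$. The negativity lemma gives $D\le J\ddiv\varphi$.

\medskip
\emph{Step 3: $\fm_w^J\cF_{0,w}\subset\cF_{1/C,w}$.}
By \eqref{eq:member}, the stalk $\cF_{t,w}$ is right-continuous in $t$ and changes only at rational numbers. It changes fewer than $J$ times. So it is enough to prove the following. If $0<\tau\le1/C$ and $s\in\cF_{t,w}$ for all $t<\tau$, then $\fm_ws\subset\cF_{\tau,w}$.

The section $s$ satisfies \eqref{eq:member} for $t=\tau$, with $\ge$ in place of $>$. If $E'$ is centred at $w$, multiplying $s$ by an element of $\fm_w$ makes the inequality strict. Otherwise, the centre of $E'$ strictly contains the closure of $w$, so it is not contained in $\Bad(C)$. Then $\tau\ord_{E'}G\le\frac{C-1}{C}a(E')<a(E')$, and \eqref{eq:member} holds anyway.

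\medskip
\emph{Conclusion.} Take $s$ as in Step 2. By Step 3, $\varphi^Js\in\cF_{1/C,w}$. For $E'=E$, inequality \eqref{eq:member} gives
\[
2J\ord_E\fm_w+a(E)>\frac{b(E)-a(E)}{C}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $C\ge2$. Let $w$ be a generic point of $\Bad(C)$, let $E$ be centred at $w$, and let $K$ be as in Proposition \ref{prop:loj}.

If $\ord_E\fm_w\le a(E)$, then $b(E)\le2Ka(E)$. Otherwise $b(E)\le2K\ord_E\fm_w$, and Proposition \ref{prop:local} gives $b(E)\le2KK'a(E)$. So there is an integer $C'\ge C$, depending only on $n,p,u$ and $C$, such that $b(E)\le C'a(E)$ in both cases.

Thus $\Bad(C')$ is contained in $\Bad(C)$ and contains none of its generic points. Start from $C=2$, where the bad locus has dimension at most $N-1$. After $N$ repetitions it is empty.
\end{proof}

\section{Boundedness of the Cartier index}

\begin{theorem}[Bounded singularities]\label{thm:index}
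Fix $n$, a DCC set $\Lambda$, and $\epsilon,v>0$. There are constants $r$ and $C$ with the following property. Let $f\colon(X,\D)\to T$ belong to $\cP(n,\Lambda,\epsilon)$, and assume that $L=K_{X/T}+\D$ is nef with $0<L^N\le v$. Then:
\begin{enumerate}
\item $rD$ is Cartier for every $\Q$-Cartier Weil divisor $D$ on $X$;
\item if $X$ is $\Q$-factorial, then $CL-\D_\red$ is big, and $\ord_E\D_\red\le C\,a(E;X,\D)$ for every $E$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:semipos}(1), this contains Theorem \ref{intro:index}.

\begin{proof}
We write $C_0,C_1,\dots$ for constants depending only on $n,\Lambda,\epsilon,v$. A small $\Q$-factorial modification changes neither $L$ nor the log discrepancies. So in Steps 1 and 2 we assume that $X$ is $\Q$-factorial.

\medskip
\emph{Step 1: the polarization.}
Let $q$ and $e$ be as in Theorem \ref{thm:HMX}. Then $K_{X/T}+e\D$ is $f$-big, and hence pseudoeffective. The nonzero elements of $\Lambda$ have a positive minimum, so $C_0L-\D_\red$ is pseudoeffective for some $C_0$.

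Let $\mu\colon V\to X$ be a log resolution and put
\[
\cE=g_*\cO_V\big(K_{V/T}+\lceil(q-1)L\rceil\big).
\]
By \eqref{eq:round}, this bundle maps the general fibre birationally. It is ample by Lemma \ref{lem:adjoint}. Let $Z$ be the normalization of the image of $X\dashrightarrow\PP(\cE)$, and let $A$ be the tautological class. Then $(Z,A)$ is a polarized fibration birational to $X$. We may assume that $V$ dominates $Z$.

We have $\mu_*A\le\lceil qL-\D\rceil\le qL+\D_\red$. Also $A\le\mu^*\mu_*A$, since $A$ is nef. Hence $C_1L-A$ is pseudoeffective on $V$, where $C_1=q+C_0$. As $L$ and $A$ are nef,
\begin{equation}\label{eq:LA}
L\cdot A^n\le C_1^nv,\qquad L^N\ge C_1^{-N}A^N\ge C_1^{-N}.
\end{equation}

\medskip
\emph{Step 2: the comparison.}
Choose an integer $p\ge1/\epsilon$ and put $\Gamma=(1-\frac1p)\big(\mu^{-1}_*\D_\red+\Exc(\mu)\big)$. The snc pair $(V,\Gamma)$ is $\frac1p$-lc. Since $(X,\D)$ is $\epsilon$-lc, we have $L\le K_{V/T}+\Gamma$.

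Let $(Y,B)$ be the log canonical model of $(V,\Gamma)$ over $Z$, which exists by \cite{BCHM10}. It is $\frac1p$-lc, and $pB$ is integral. The push-forward of $L$ to $Y$ is at most $K_{Y/T}+B$, and $L$ is nef. By the negativity lemma,
\[
a(E;Y,B)\le a(E;X,\D)\qquad\text{for every }E .
\]
With $H$ and $k$ as in Theorem \ref{thm:main}, pushing sections forward to $X$ gives
\[
H^N\le\vol(K_{V/T}+\Gamma+kA)\le\vol(L+\D_\red+k\mu_*A)\le(1+C_0+kC_1)^Nv .
\]
So Theorem \ref{thm:main} gives a constant $C_2$ such that
\begin{equation}\label{eq:ba}
b(E)\le C_2\,a(E;X,\D)\qquad\text{for every }E .
\end{equation}

\medskip
\emph{Step 3: conclusion.}
Inequalities \eqref{eq:LA} and \eqref{eq:ba} also hold for the original $X$. So (1) follows from Lemma \ref{lem:index}. For (2), the divisor $(C_0+1)L-\D_\red$ is big. Hence $\D_\red\le D$ for some effective $D\sim_\Q(C_0+1)L$. Apply Lemma \ref{lem:order} to $D$, and use \eqref{eq:LA} and \eqref{eq:ba}.
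\end{proof}

\section{The descending chain condition}

\begin{theorem}[Discreteness and DCC for relative volumes]\label{thm:dcc}
The volumes $\vol(K_{X/T}+\D)$, for $f\in\cP(n,\Lambda,\epsilon)$, form a DCC set if $\Lambda$ is a DCC set. If $\Lambda$ is finite, only finitely many of them lie below any given bound.
\end{theorem}

\begin{proof}
It is enough to consider volumes in an interval $(0,v]$. Pass to the relative log canonical model, and then to a small $\Q$-factorial modification. This keeps us in $\cP(n,\Lambda,\epsilon)$ and preserves the volume. So we may assume that $X$ is $\Q$-factorial and $L=K_{X/T}+\D$ is nef. Let $r$ be as in Theorem \ref{thm:index}.

If $\Lambda\subset\frac1p\Z$, then $prL$ is Cartier and $L^N\in(pr)^{-N}\Z$. This proves the second assertion.

Now let $\Lambda$ be a DCC set. Write $\D=\sum_{j=1}^l\beta_jD_j$, with distinct prime divisors $D_j$ and $\beta_j>0$. For $\gamma\in\Q^l$, put $L(\gamma)=K_{X/T}+\sum\gamma_jD_j$. By Theorem \ref{thm:index}(2), there is $\eta>0$, depending only on $n,\Lambda,\epsilon,v$, with the following property. Whenever $\max_j|\gamma_j-\beta_j|\le\eta$,
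\begin{equation}\label{eq:perturb}
\Big(X,\sum\gamma_jD_j\Big)\text{ is an }\tfrac\epsilon2\text{-lc pair},\qquad 0<\vol L(\gamma)\le2^Nv .
\end{equation}

\medskip
\emph{Step 1: the number $l$ of components is bounded.}
Fix an integer $p\ge1/\eta$. Put $\beta_j^+=\lceil p\beta_j\rceil/p$ and $\beta_j^-=\beta_j^+-1/p$, so that $\beta_j^-<\beta_j\le\beta_j^+$. For $S\subset\{1,\dots,l\}$, let $L_S=L(\gamma)$, where $\gamma_j=\beta_j^-$ for $j\in S$ and $\gamma_j=\beta_j^+$ otherwise. Let $X_S$ be the relative log canonical model for $L_S$, and let $P_S$ be the image of $L_S$ on it. Then $P_S$ is ample, by the remark after \eqref{eq:round}. On a common resolution, $P_S\le L_S$.

Let $S\ne\emptyset$. We claim that some $D_j$ with $j\in S$ is not contracted on $X_S$. Otherwise the push-forward of $L$ to $X_S$ would be at most $P_S$. Since $L$ is nef, the negativity lemma would give $L\le P_S\le L_S$. This contradicts $\beta_j^-<\beta_j$ for $j\in S$.

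For such a $j$ we have $P_S^n\cdot D_j>0$, where $D_j$ now denotes the strict transform on a common resolution. By the differentiability of the volume \cite{BFJ09},
\[
\vol L_{S\setminus\{j\}}\ge\vol\big(P_S+\tfrac1pD_j\big)>P_S^N=\vol L_S .
\]
Start from the full set and remove one index at a time. This produces $l+1$ distinct volumes. By \eqref{eq:perturb} and the case of finite $\Lambda$, they all lie in a finite set depending only on $n,\Lambda,\epsilon,v$. So $l$ is bounded.

\medskip
\emph{Step 2: a common nef polytope.}
Suppose that fibrations $X_i\to T_i$ as above have strictly decreasing volumes $v_i$. Passing to a subsequence, we may assume that $l$ is constant. Since $\Lambda$ is a DCC set, we may also assume that the coefficient vectors $\beta^i$ are non-decreasing in each coordinate.

Choose rational cubes $Q\subset Q'$ in $\mathbb R^l$ of side at most $\eta$, with $\lim\beta^i$ in the interior of $Q$ and with $Q$ in the interior of $Q'$. After dropping finitely many terms, $\beta^i\in Q$ for all $i$.

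We use Shokurov's polytope argument (see \cite[Section 3]{Bir11}). Take an extremal ray of $X_i$ over $T_i$ on which $L_i(\gamma)$ is negative for some $\gamma\in Q$. Let $\Omega$ be a curve of minimal degree in this ray. By the bound on lengths of extremal rays, the affine function $\gamma\mapsto L_i(\gamma)\cdot\Omega$ is at least $-2N$ on $Q'$. It is negative somewhere on $Q$, so its coefficients are bounded. They lie in $\frac1r\Z$ by Theorem \ref{thm:index}(1).

Thus only finitely many affine functions occur, for all $i$ together. By the cone theorem, the locus in $Q$ where $L_i(\gamma)$ is nef over $T_i$ is cut out by some of these functions. Passing to a subsequence, this locus is a rational polytope $\Pi$ independent of $i$. It contains every $\beta^i$.

\medskip
\emph{Step 3: a common volume function.}
For rational $\gamma\in\Pi$, the divisor $L_i(\gamma)$ is nef by Theorem \ref{thm:semipos}(1). So its volume is $L_i(\gamma)^N$, a polynomial in $\gamma$ of degree at most $N$. At a fixed rational point of $\Pi$, these polynomials take bounded values with bounded denominators. A polynomial of degree at most $N$ on $\Pi$ is determined by its values at finitely many rational points. Passing to a subsequence again, all the polynomials agree on $\Pi$. Then
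\[
v_2=\vol L_2(\beta^2)=\vol L_1(\beta^2)\ge\vol L_1(\beta^1)=v_1,
\]
a contradiction.
\end{proof}

\section{Stable families, Hodge bundles and foliations}

\begin{corollary}[Chow--Mumford degrees]\label{cor:stable}
Consider the stable families $f\colon(X,\D)\to T$ whose general fibre is an $n$-dimensional $\epsilon$-lc pair, where $\D$ has coefficients in a DCC set $\Lambda$. The numbers $\deg\lambda_{CM}=(K_{X/T}+\D)^{n+1}$ form a DCC set, which is discrete if $\Lambda$ is finite.
\end{corollary}

\begin{proof}
The variety $X$ is normal. A divisor over $X$ that dominates $T$ has log discrepancy at least $\epsilon$, as one sees on a general fibre. Any other divisor has log discrepancy at least $1$, because $(X,\D+X_t)$ is lc for every $t\in T$. So $f\in\cP(n,\Lambda,\epsilon)$. The divisor $K_{X/T}+\D$ is nef, and Theorem \ref{thm:dcc} applies.
\end{proof}

\begin{corollary}[Degrees of Hodge bundles]\label{cor:hodge}
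Fix $n,\epsilon,v$ and $\Lambda\subset\frac1p\Z$ with $p\ge2$. Consider the fibrations in $\cP(n,\Lambda,\epsilon)$ such that $L=K_{X/T}+\D$ is $f$-ample and $0<L^N\le v$. Then a bounded multiple of $L$ is Cartier and $f$-generated. The function $q\mapsto\deg f_*\cO_X(qL)$, on positive multiples of $p$, belongs to a finite set.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{thm:index} and \ref{thm:bpf}. The higher direct images of $\cO_X(qL)$ vanish, so
\[
\deg f_*\cO_X(qL)=\chi(X,\cO_X(qL))-\chi(T,\cO_T)\,\chi(F,\cO_F(qL)).
\]
Since $prL$ is Cartier, this is a polynomial in $q$ of degree at most $N$ on each residue class modulo $pr$.

The bundle $f_*\cO_X(qL)$ is ample or zero. By Lemma \ref{lem:slope} and Step 1 of the proof of Theorem \ref{thm:index}, its degree is an integer between $0$ and $(q+C_1)^Nv$. Each of the polynomials is determined by $N+1$ of its values, so there are finitely many possibilities.
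\end{proof}

Let $X\to T$ be a fibration with $X$ smooth and general fibre of general type. After a finite base change $\tau\colon T'\to T$, the relative canonical model $X'\to T'$ of a resolution is a stable family \cite{Kol23}. The volume of the foliation $\mathcal G$ induced by $X\to T$ is
\[
\vol(\mathcal G)=\frac{K_{X'/T'}^{\,n+1}}{\deg\tau}.
\]
This is the volume of $K_{\mathcal G}$ on a model where $\mathcal G$ has canonical singularities; see \cite{HJLL24}.

\begin{corollary}[Foliations of corank one]\label{cor:fol}
Fix $n$ and $M$. Assume that, near each point of $T$, the base change $t=s^M$ suffices to make the relative canonical model stable. Then $\vol(\mathcal G)$ belongs to a discrete set depending only on $n$ and $M$.
\end{corollary}

\begin{proof}
Choose a cyclic cover $\tau$ of degree $M$ that is totally ramified over every point where the relative canonical model is not stable. Such a cover exists if we allow further branch points. Then $X'\to T'$ is stable, and its general fibre has canonical singularities. Corollary \ref{cor:stable} applies to $M\vol(\mathcal G)=K_{X'/T'}^{\,n+1}$.
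\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Bir11]{Bir11} C. Birkar, \emph{On existence of log minimal models II}, J. Reine Angew. Math. 658 (2011), 99--113.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BZ16]{BZ16} C. Birkar, D.-Q. Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem[Bla95]{Bla95} R. Blache, \emph{An example concerning Alexeev's boundedness results on log surfaces}, Math. Proc. Cambridge Philos. Soc. 118 (1995), 65--69.

\bibitem[BFJ09]{BFJ09} S. Boucksom, C. Favre, M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009), 279--308.

\bibitem[Cas21]{Cas21} P. Cascini, \emph{New directions in the minimal model program}, Boll. Unione Mat. Ital. 14 (2021), 179--190.

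\bibitem[CLSS26]{CLSS26} P. Cascini, J. Liu, C. Spicer, R. Svaldi, \emph{Birational boundedness of stable families}, preprint, 2026.

\bibitem[CP21]{CP21} G. Codogni, Zs. Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021), 811--894.

\bibitem[CPT25]{CPT25} G. Codogni, Zs. Patakfalvi, L. Tasin, \emph{Effective positivity of Hodge bundles and applications}, arXiv:2506.10515.

\bibitem[CTV23]{CTV23} G. Codogni, L. Tasin, F. Viviani, \emph{Slope inequalities for KSB-stable and K-stable families}, Proc. Lond. Math. Soc. 126 (2023), 1394--1465.

\bibitem[EL99]{EL99} L. Ein, R. Lazarsfeld, \emph{A geometric effective Nullstellensatz}, Invent. Math. 137 (1999), 427--448.

\bibitem[ELSV04]{ELSV04} L. Ein, R. Lazarsfeld, K. E. Smith, D. Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. 123 (2004), 469--506.

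\bibitem[Fuj09]{Fuj09} O. Fujino, \emph{Effective base point free theorem for log canonical pairs---Koll\'ar type theorem}, Tohoku Math. J. 61 (2009), 475--481.

\bibitem[Fuj18]{Fuj18} O. Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. 187 (2018), 639--665.

\bibitem[GHL26]{GHL26} Z. Guo, B. Hu, X. L\"u, \emph{The volume of foliated surfaces with geometric genus one}, arXiv:2610.19788.

\bibitem[Hac00]{Hac00} C. D. Hacon, \emph{Remarks on Seshadri constants of vector bundles}, Ann. Inst. Fourier 50 (2000), 767--780.

\bibitem[HL21]{HL21} C. D. Hacon, A. Langer, \emph{On birational boundedness of foliated surfaces}, J. Reine Angew. Math. 770 (2021), 205--229.

\bibitem[HM06]{HM06} C. D. Hacon, J. McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. 166 (2006), 1--25.

\bibitem[HMX14]{HMX14} C. D. Hacon, J. McKernan, C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

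\bibitem[HJLL24]{HJLL24} J. Han, J. Jiao, M. Li, J. Liu, \emph{Volume of algebraically integrable foliations and locally stable families}, arXiv:2406.16604.

\bibitem[HQZ25]{HQZ25} J. Han, L. Qi, Z. Zhuang, \emph{Boundedness in general type MMP}, arXiv:2506.20183.

\bibitem[Kol93]{Kol93} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993), 595--605.

\bibitem[Kol23]{Kol23} J. Koll\'ar, \emph{Families of Varieties of General Type}, Cambridge University Press, 2023.

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LX20]{LX20} C. Li, C. Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. 22 (2020), 2573--2627.

\bibitem[Tak06]{Tak06} S. Takayama, \emph{Pluricanonical systems on algebraic varieties of general type}, Invent. Math. 165 (2006), 551--587.

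\bibitem[Tsu07]{Tsu07} H. Tsuji, \emph{Pluricanonical systems of projective varieties of general type II}, Osaka J. Math. 44 (2007), 723--764.

\bibitem[Xia87]{Xia87} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\bibitem[XZ21]{XZ21} C. Xu, Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021), 149--176.

\end{thebibliography}
\end{document}
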